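\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\di}{\mathrm{d}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\restr}{\,\llcorner\,}

\title[A sharp criterion for jump set slicing]{A sharp criterion for jump set slicing\\ and the endpoint exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 26B30, 28A75}
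\keywords{One-dimensional slicing, jump set, integralgeometric measures, Venetian blinds, bounded deformation}

\begin{document}

\begin{abstract}
We determine when the jump points of the curvilinear slices of a measurable function $u$ lie on a countably rectifiable set. This happens if and only if the measure $\II_{u,p}$ of Almi and Tasso is $\sigma$-finite for some $p>1$, and their oscillation hypothesis is not needed. The exponent $p=1$ is not admissible: we construct a bounded scalar function with negligible jump set whose restriction to almost every line is either smooth or a Heaviside function, the latter for a set of lines of positive measure. On the other hand, for bounded functions and for tangential slices of vector fields, it is enough that the variation be finite in almost every direction separately.
\end{abstract}

\maketitle

\section{Introduction}

The study of discontinuities by slicing rests on an identity: on almost every line, the restriction of a function jumps exactly where the line crosses the jump set. This is known in $BV$ \cite[Theorem~3.108]{afp} and, for suitable components, in $BD$ \cite{acd}, in $GBD$ \cite{dal}, and in a class of $BV^{\mathcal A}$-spaces \cite{arr}. Almi and Tasso \cite{AT} found a criterion which applies to merely measurable functions and to slices along curves. The purpose of this paper is to decide which of its hypotheses are really needed.

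We first recall their setting. Let $\Om\subseteq\R^n$ be open, $n\geq2$, and let $F\in C^\infty(\R^n\times\R^n;\R^n)$ be $2$-homogeneous in the second variable. Let $P_\xi\colon\Om\to\xi^\bot$, $\xi\in\Sp$, be a family of curvilinear projections (see Section~\ref{sub:cp}). The fibre $P_\xi^{-1}(y)$ is parametrized by a solution $\gamma(t)=\varphi_\xi(y+t\xi)$ of $\ddot\gamma=F(\gamma,\dot\gamma)$, and $\xi_\varphi(x)$ denotes the velocity at $x$ of the fibre through $x$. Given $g\in C(\Om\times\R^n;\R^m)$, a measurable $u\colon\Om\to\R^m$, and $B\subseteq\Om$, we set
\[
u_\xi(x):=u(x)\cdot g(x,\xi_\varphi(x)),\qquad \hat u^\xi_y(t):=u_\xi(\gamma(t)),\qquad B^\xi_y:=\{t:\gamma(t)\in B\}.
\]
The expression \emph{for a.e.\ curve} means for $\HH^{n-1}$-a.e.\ $\xi\in\Sp$ and $\HH^{n-1}$-a.e.\ $y\in\xi^\bot$. The jumps $[\hat u^\xi_y(t)]$ of the slices define the measures
\[
\eta_\xi(B):=\int_{\xi^\bot}\sum_{t\in B^\xi_y}\big(|[\hat u^\xi_y(t)]|\wedge1\big)\,\di\HH^{n-1}(y).
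\]
For $p\in[1,\infty]$, $\II_{u,p}$ is the measure obtained by Carath\'eodory's construction, with Borel coverings, from the gauge $\zeta_p(B):=\|\xi\mapsto\eta_\xi(B)\|_{L^p(\Sp)}$. The hypotheses of \cite{AT} are the following.
\begin{enumerate}[label=(\arabic*)]
\item $\II_{u,p}(\Om)<\infty$ for some $p\in(1,\infty]$.
\item For some $\rho>0$, the set $\mathrm{Osc}_u(\rho)$ of points where the radial oscillation of $u$ does not vanish is $\sigma$-finite for the Favard measure
$\tilde{\mathcal I}^{n-1}(B):=\int_{\Sp}\int_{\xi^\bot}\HH^0(B^\xi_y)\,\di\HH^{n-1}(y)\,\di\HH^{n-1}(\xi)$.
\item For some diffeomorphism $\tau\colon\R\to(-1,1)$, the derivative $D_\xi\big(\tau(u_\xi\circ\varphi_\xi)\big)$ is a bounded measure for a.e.\ $\xi$.
\end{enumerate}
About $\mathrm{Osc}_u(\rho)$ we only need to know that it contains no point near which $u$ is continuous. By \cite[Theorem~1.1]{AT}, (1) and (2) imply that the jumps of the slices lie on a rectifiable set. Our first result replaces them by a necessary and sufficient condition.

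\begin{theorem}\label{t:main}
Let $u\colon\Om\to\R^m$ be measurable. There exist a countably $(n-1)$-rectifiable set $R\subseteq\Om$ and a Borel set $N\subseteq\Om\times\Sp$, with $\HH^{n-1}(\{\xi:(x,\xi)\in N\})=0$ for every $x\in\Om$, such that
\begin{equation}\label{e:dec}
J_{\hat u^\xi_y}\subseteq\big(R\cup\{x:(x,\xi)\in N\}\big)^\xi_y\qquad\text{for a.e.\ curve.}
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item there is a countably $(n-1)$-rectifiable set $R$ with $J_{\hat u^\xi_y}\subseteq R^\xi_y$ for a.e.\ curve;
\item $\II_{u,p}$ is $\sigma$-finite for some (equivalently, for every) $p\in(1,\infty]$;
\item there is a $\sigma$-finite Borel measure $\lambda$ on $\Om$ with $\eta_\xi\ll\lambda$ for a.e.\ $\xi$.
\end{enumerate}
\end{theorem}

To identify $R$, let $V_x:=\operatorname{span}\{g(x,v):v\in\R^n\}$ and let $\fu(x)$ be the orthogonal projection of $u(x)$ onto $V_x$. We state the rank condition (G.2) of \cite{AT} in the form in which it is used there:
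\begin{enumerate}[label=(G)]
\item $\dim V_x$ is locally constant and, for every $x\in\Om$ and every $E\subseteq\Sp$ of positive measure, the vectors $g(x,\xi_\varphi(x))$, $\xi\in E$, span $V_x$.
\end{enumerate}

\begin{corollary}\label{c:main}
Assume {\rm(G)}. Then {\rm(a)--(c)} hold if and only if $J_{\hat u^\xi_y}\subseteq(J_\fu)^\xi_y$ for a.e.\ curve. If they hold, and if a.e.\ slice has one-sided approximate limits in $[-\infty,\infty]$ at every point, then
\begin{equation}\label{e:identity}
J_{\hat u^\xi_y}=(J_\fu)^\xi_y\qquad\text{for a.e.\ curve.}
\end{equation}
\end{corollary}

In \cite[Corollary~1.2]{AT} the identity \eqref{e:identity} requires (1), (2), and (3). Note that (3) implies the existence of the one-sided limits.

One would like to go further and prove (a) for every measurable function, in analogy with Del Nin's theorem \cite{del} that $J_u$ is always countably rectifiable, or at least under the natural bound $\II_{u,1}(\Om)<\infty$. Our main result shows that both statements are false, already for straight lines and bounded scalar functions.

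\begin{theorem}\label{t:example}
Let $F=0$, let $P_\xi$ be the orthogonal projections, let $m=1$, and let $\Om=(-1,1)\times(-3,3)\times(0,1)^{n-2}$. There is a relatively closed, purely $(n-1)$-unrectifiable set $\Sigma\subset\Om$, which a.e.\ line meets at most once, with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $g\equiv1$. There is $u\colon\Om\to[0,1]$, smooth in $\Om\setminus\Sigma$, such that a.e.\ slice is either smooth, or equal to $0$ on one side of a point and to $1$ on the other. The second case occurs for a set of lines of positive measure. Thus $0<\II_{u,1}(\Om)<\infty$ and {\rm(2)} holds, while $\HH^{n-1}(J_u)=0$ and {\rm(a)} fails.
\item Let $n=2$. There are a continuous $g$ satisfying {\rm(G)} and an unbounded $u$ such that $0<\II_{u,1}(\Om)<\infty$ and both {\rm(2)} and {\rm(3)} hold, while $J_u=\emptyset$ and {\rm(a)} fails.
\end{enumerate}
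\end{theorem}

Hence the range $p>1$ is optimal in Theorem~\ref{t:main} and in both results of \cite{AT}. In (i) almost every slice has locally bounded variation, but the variation is not integrable in $y$. Our last result shows that this is unavoidable. For $\hat u^\xi_y\in BV_{loc}$, let $\vartheta^\xi_y$ be the measure obtained from $|D\hat u^\xi_y|$ by lowering to $1$ the mass of each atom heavier than $1$. Put $\vartheta^\xi(B):=\int_{\xi^\bot}\vartheta^\xi_y(B^\xi_y)\,\di\HH^{n-1}(y)$ and consider the condition
\begin{enumerate}[label=(V)]
\item a.e.\ slice belongs to $BV_{loc}(\Om^\xi_y)$, and $\vartheta^\xi$ is finite on compact sets for a.e.\ $\xi$.
\end{enumerate}
No bound and no integrability with respect to $\xi$ is required.

\begin{theorem}\label{t:variation}
Assume {\rm(V)}. If $u$ is locally bounded, or if $m=n$ and $g(x,v)=v$, then {\rm(a)--(c)} hold. The identity \eqref{e:identity} holds in the second case, and in the first case under {\rm(G)}.
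\end{theorem}

For locally bounded $u$, (3) implies (V). For such functions both (1) and (2) can therefore be deleted from \cite[Corollary~1.2]{AT}, whereas by Theorem~\ref{t:example}(ii) this is impossible in general. The second case contains the space $GBD_F$ of \cite{AT,AT23} for every $F$, without the Rigid Interpolation condition assumed there. For unbounded $u$ and $g(x,v)=v$ we do not know whether (V) can be replaced by (3).

Let us comment on the proofs and on earlier work. Theorem~\ref{t:main} relies on two ideas of Tasso. The first, from \cite{Tas22}, is that an exponent $p>1$ prevents concentration on null sets of directions. The second is the rectifiability criterion \cite[Theorem~1.4]{Tas25}, from which (c)$\Rightarrow$(a) follows directly for straight lines. We claim no novelty for this criterion; we give a short proof for curvilinear projections in the appendix. Theorems~\ref{t:example} and~\ref{t:variation} go beyond it, because they decide whether a dominating measure as in (c) exists.

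A purely unrectifiable set of positive and finite Favard measure was constructed by Mattila \cite{mat86}, following an idea of Talagrand. We also use iterated Venetian blinds, as in \cite{fal}. The new difficulty is that the Heaviside slices must fit together into a function: a half-line carrying the value $0$ may never cross a half-line carrying the value $1$. We achieve this by realizing all the blinds inside one connected path. As for Theorem~\ref{t:variation}, in the flat case with $g(x,v)=v$ it is known that bounds averaged over the directions \cite{adkt}, or bounds in finitely many directions \cite{cc}, characterize spaces of generalised bounded deformation. Our argument instead blows up at the median height of the jumps in a thin tube, and needs no linear structure.

\subsection*{Plan of the paper.} Section~\ref{s:prel} contains the preliminaries. Theorem~\ref{t:main} and Corollary~\ref{c:main} are proved in Section~\ref{s:proofs}, and the examples are constructed in Section~\ref{s:example}. Section~\ref{s:gbd} contains the proof of Theorem~\ref{t:variation} and the application to $GBD_F$. The rectifiability criterion is proved in Appendix~\ref{app}.

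\section{Preliminaries and notation}\label{s:prel}

\subsection{Basic notation}
We write $d:=n-1$, $\sigma:=\HH^d\restr\Sp$, and $\di y$ for $\di\HH^d(y)$ on $\xi^\bot$. Euclidean balls are denoted by $\B_r(x)$, geodesic balls of $\Sp$ by $\mathbb B_\alpha(\xi)$, and the volume of the unit ball of $\R^d$ by $\omega_d$. The orthogonal projection onto $\xi^\bot$ is $\pi_\xi$. The sections of $E\subseteq\Om\times\Sp$ are $E_\xi\subseteq\Om$ and $E_x\subseteq\Sp$.

Approximate limits in $[-\infty,\infty]$ are defined by composition with $\arctan$. At a jump point the two one-sided approximate limits are required to be finite and distinct. We say \emph{rectifiable} for countably $(n-1)$-rectifiable. A rectifiable set is contained in a Borel one, and is covered up to an $\HH^d$-null set by countably many $C^1$ hypersurfaces. The jump set of a measurable map is Borel, and it is rectifiable by \cite{del}.

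\subsection{Curvilinear projections}\label{sub:cp}
We use the following properties, which are part of the definition in \cite[Sections~2.2 and~3.1]{AT}.
\begin{enumerate}[label=(P.\arabic*)]
\item The map $(z,\xi)\mapsto\varphi_\xi(z)$ is smooth. Each $\varphi_\xi$ is a bi-Lipschitz diffeomorphism from $\varphi_\xi^{-1}(\Om)$ onto $\Om$, these sets are uniformly bounded, and $P_\xi=\pi_\xi\circ\varphi_\xi^{-1}$.
\item (Transversality.) On $S_i:=\{\xi\in\Sp:|\xi\cdot e_i|\geq1/\sqrt n\}$ consider the maps $T^i_{xz}(\xi):=\pi_{e_i}(P_\xi(x)-P_\xi(z))/|x-z|$, $x\neq z$. Their first and second derivatives are uniformly bounded. There is $C'>0$ such that their Jacobian is at least $C'$ in modulus wherever $|T^i_{xz}|\leq C'$.
\item For every $x\in\Om$, the map $\xi\mapsto\xi_\varphi(x)/|\xi_\varphi(x)|$ is a diffeomorphism of $\Sp$.
\end{enumerate}
Put $t^\xi_x:=\xi\cdot\varphi_\xi^{-1}(x)$. By the implicit function theorem, $P_\xi(x)$, $t_x^\xi$, and $\xi_\varphi(x)$ are smooth in $(x,\xi)$. Orthogonal projections on a bounded $\Om$ form such a family, with $F=0$ and $\varphi_\xi=\mathrm{id}$ \cite[Section~3.3]{AT}.

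Let $\lambda$ be a finite Borel measure on $\Om$ and fix $\xi$. We disintegrate $\lambda$ with respect to $P_\xi$ and discard the part lying over the singular part of $(P_\xi)_\sharp\lambda$. This gives finite measures $\lambda^\xi_y$ on $\R$ with
\begin{equation}\label{e:disint}
\int_{\xi^\bot}\lambda^\xi_y(B^\xi_y)\,\di y\leq\lambda(B)\qquad\text{for every Borel set }B.
\end{equation}
By Lebesgue differentiation, for a.e.\ $y$ and for every open interval $I$ with rational or infinite endpoints,
\begin{equation}\label{e:diff}
\lim_{s\searrow0}\frac{\lambda(\{z:|P_\xi(z)-y|<s,\ t^\xi_z\in I\})}{\omega_ds^d}=\lambda^\xi_y(I).
\end{equation}

\subsection{The directional jump set}
Changing $u$ on a null set does not affect a.e.\ slice, so we assume from now on that $u$ is Borel. Let
\[
A:=\big\{(x,\xi)\in\Om\times\Sp:\ t^\xi_x\in J_{\hat u^\xi_{P_\xi(x)}}\big\}.
\]

\begin{lemma}\label{l:meas}
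The set of pairs $(x,\xi)$ for which the slice through $x$ has a right (left) approximate limit at $t^\xi_x$ is Borel, and the limit is a Borel function on it. Moreover, $A$ is a disjoint union of Borel sets $A^j$, $j\geq1$, on each of which $(x,\xi)\mapsto(P_\xi(x),\xi)$ is injective.
\end{lemma}

\begin{proof}
The function $h(x,\xi,s):=\arctan\hat u^\xi_{P_\xi(x)}(t^\xi_x+s)$ is Borel, hence so are $c^\pm:=\limsup_k k\int_0^{1/k}h(\cdot,\cdot,\pm s)\,\di s$. The one-sided limit exists exactly when $k\int_0^{1/k}|h(\cdot,\cdot,\pm s)-c^\pm|\,\di s\to0$. This proves the first assertion and shows that $A$ is Borel.

A measurable $f$ of one variable has countably many jumps. Indeed, for an upward jump $t$ there are rationals $q$ and $r>0$ such that, for all $s<r$, the set $\{f<q\}$ fills more than half of $(t-s,t)$ and $\{f>q\}$ fills more than half of $(t,t+s)$. Two points with the same $q$ and $r$ are at least $r$ apart. Downward jumps are symmetric. We conclude by the Lusin--Novikov theorem \cite[Theorem~18.10]{kec}.
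\end{proof}

Injective Borel images of Borel sets are Borel \cite[Theorem~15.1]{kec}. We can therefore define
\[
\tilde\eta_\xi(B):=\sum_j2^{-j}\HH^d\big(P_\xi(B\cap A^j_\xi)\big),\qquad\tilde\eta(E):=\int_{\Sp}\tilde\eta_\xi(E_\xi)\,\di\sigma(\xi).
\]
These measures are finite. The measures $\tilde\eta_\xi$ and $\eta_\xi$ have the same null sets, namely the sets $B$ such that $B^\xi_y\cap J_{\hat u^\xi_y}=\emptyset$ for a.e.\ $y$.

\subsection{A rectifiability criterion}
For orthogonal projections, the next statement is a form of \cite[Theorem~1.4]{Tas25}. The point is that the exceptional set of directions does not depend on $B$.

\begin{theorem}\label{t:crit}
Let $\mu$ be a finite Borel measure on $\Om$ which vanishes on rectifiable sets. Then a.e.\ $\xi\in\Sp$ has the following property: if $B\subseteq\Om$ is Borel and $P_\xi$ is injective on $B$, then $(P_\xi)_\sharp(\mu\restr B)\perp\HH^d$.
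\end{theorem}

\section{Proofs of Theorem~\ref{t:main} and of Corollary~\ref{c:main}}\label{s:proofs}

\subsection{Rectifiability of the directional jump set}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\underline{\em Step 1: proof of \eqref{e:dec}.} Let $\mu$ be the marginal of $\tilde\eta$ on $\Om$. By the Lebesgue decomposition there are a Borel set $N$ with $(\mu\otimes\sigma)(N)=0$ and a Borel function $f$ such that $\tilde\eta\restr N^c=f\,\mu\otimes\sigma$. The set of $x$ with $\sigma(N_x)>0$ is $\mu$-null, so its product with $\Sp$ is $\tilde\eta$-null. Removing this product from $N$, we may assume that $\sigma(N_x)=0$ for all $x$.

Choose a rectifiable Borel set $R$ of maximal $\mu$-measure. Then $\mu':=\mu\restr(\Om\setminus R)$ vanishes on rectifiable sets. Testing on a countable generating algebra, we get
\[
\tilde\eta_\xi\restr\big(\Om\setminus(R\cup N_\xi)\big)=f(\cdot,\xi)\,\mu'\qquad\text{for a.e.\ }\xi.
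\]
Restrict this measure to $A^j_\xi$ and push it forward by $P_\xi$. The result is absolutely continuous by the definition of $\tilde\eta_\xi$, and singular by Theorem~\ref{t:crit}, so it is zero. Since $\tilde\eta_\xi$ is concentrated on $\bigcup_jA^j_\xi$, we obtain $\tilde\eta_\xi(\Om\setminus(R\cup N_\xi))=0$. This is \eqref{e:dec}. In particular, (a) holds as soon as $\tilde\eta(N)=0$.

\underline{\em Step 2: {\rm(c)} implies {\rm(a)}.} By Fubini's theorem $\lambda(N_\xi)=0$ for a.e.\ $\xi$. Hence $\eta_\xi(N_\xi)=0$ for a.e.\ $\xi$, and $\tilde\eta(N)=0$.

\underline{\em Step 3: {\rm(b)} implies {\rm(a)}.} Let $\II_{u,p}$ be $\sigma$-finite for some $p>1$. By inner regularity it suffices to show that $\tilde\eta(N')=0$ for every compact $N'\subseteq N$ whose projection $K\subset\Om$ satisfies $\II_{u,p}(K)<\infty$.

Fix $\varepsilon>0$. For $x\in K$ choose an open set $U_x\supseteq N'_x$ with $\sigma(U_x)<\varepsilon$. By compactness, $N'_z\subseteq U_x$ for all $z$ near $x$. Hence there is $\delta>0$ such that, for each set $B$ of diameter at most $\delta$, all the sections $N'_z$, $z\in B$, lie in one open set of measure less than $\varepsilon$. For any Borel covering $(B_i)$ of $K$ by sets of diameter at most $\delta$, H\"older's inequality gives
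\[
\int_{\Sp}\eta_\xi(N'_\xi)\,\di\sigma(\xi)\leq\varepsilon^{1-1/p}\sum_i\zeta_p(B_i).
\]
The left-hand side is thus at most $\varepsilon^{1-1/p}\II_{u,p}(K)$. Letting $\varepsilon\searrow0$ we get $\tilde\eta(N')=0$.

\underline{\em Step 4: {\rm(a)} implies {\rm(b)} and {\rm(c)}.} We may take $R$ Borel. On a ball $\Om'\Subset\Om$ the maps $P_\xi$ are uniformly Lipschitz. By \cite[2.10.11]{fed}, for a.e.\ $\xi$ and every Borel $B\subseteq\Om'$,
\[
\eta_\xi(B)\leq\int_{\xi^\bot}\HH^0\big((B\cap R)^\xi_y\big)\,\di y\leq C\,\HH^d(B\cap R).
\]
So (c) holds with $\lambda=\HH^d\restr R$, and $\II_{u,p}\leq C\,\HH^d\restr R$ on $\Om'$ for every $p$.
\end{proof}

\begin{remark}\label{r:trim}
In (a) we may assume that $\sigma(A_x)>0$ for every $x\in R$. Indeed, let $R$ be Borel and let $R_0:=\{x\in R:\sigma(A_x)=0\}$. Fubini's theorem gives $\HH^d(R_0\cap A_\xi)=0$ for a.e.\ $\xi$, so $R_0$ can be removed.
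\end{remark}

\subsection{Slicing the jump set}
Limits of slices determine traces, without any assumption on derivatives. Let $M\subset\Om$ be a $C^1$ hypersurface with unit normal $\nu$. We call $(x,\xi)\in M\times\Sp$ \emph{regular} if $\nu(x)\cdot\xi_\varphi(x)\neq0$ and the following holds. Whenever the slice through $x$ has a right (left) approximate limit $c\in[-\infty,\infty]$ at $t^\xi_x$, the function $u_\xi$ has approximate limit $c$ at $x$ in the half-space bounded by $x+\nu(x)^\bot$ into which $\xi_\varphi(x)$ (respectively $-\xi_\varphi(x)$) points.

\begin{lemma}\label{l:trace}
For $\HH^d$-a.e.\ $x\in M$, the pair $(x,\xi)$ is regular for a.e.\ $\xi$.
\end{lemma}

\begin{proof}
The set of regular pairs is Borel, by the argument of Lemma~\ref{l:meas}. By (P.3), for each $x$ we have $\nu(x)\cdot\xi_\varphi(x)\neq0$ for a.e.\ $\xi$. By Fubini's theorem it is thus enough to fix $\xi$ and to work near a point where $\xi_\varphi$ is transversal to $M$. There $\varphi_\xi^{-1}(M)$ is a $C^1$ graph over $\xi^\bot$. Approximate limits in half-spaces are preserved by $C^1$ diffeomorphisms, so we may use coordinates $(y,t)$ in which $M=\{t=0\}$ and the fibres are vertical.

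Let $w:=\arctan u_\xi$, and let $c(y)$ be the right approximate limit of $w(y,\cdot)$ at $0$, where it exists. By the theorems of Lusin and Egorov, almost all of the domain of $c$ is covered by countably many compact sets $D$ on which $c$ is continuous and $r^{-1}\int_0^r|w(y,t)-c(y)|\,\di t\to0$ uniformly. Since $w$ is bounded, at each density point $y_0$ of $D$ we have
\[
r^{-n}\int_{\B_r(y_0)}\int_0^r|w(y,t)-c(y_0)|\,\di t\,\di y\to0 .
\]
Left limits are treated in the same way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The inclusion implies (a), because $J_\fu$ is rectifiable. Conversely, assume (a), with $R$ as in Remark~\ref{r:trim}. Let $M$ be a $C^1$ hypersurface and let $x\in R\cap M$ satisfy the conclusion of Lemma~\ref{l:trace}. By (G) we find $\xi^1,\dots,\xi^k\in A_x$ such that the pairs $(x,\xi^j)$ are regular and the vectors $g(z,\xi^j_\varphi(z))$ form a basis of $V_z$ for $z=x$, hence for $z$ near $x$. Here $k\geq1$, since otherwise $g$ would vanish near $x$ and $A_x$ would be empty. The dual basis $\beta_j(z)\in V_z$ is continuous, and
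\[
\fu(z)=\sum_{j=1}^ku_{\xi^j}(z)\,\beta_j(z).
\]
Each $u_{\xi^j}$ has finite and distinct approximate limits on the two sides of $x+\nu(x)^\bot$, so the same is true of $\fu$. It follows that $\HH^d(R\setminus J_\fu)=0$. The inclusion follows, since $P_\xi$ preserves $\HH^d$-null sets.

Now let $x\in J_\fu\cap M$. The projection onto $V_z$ is continuous in $z$, so the jump $\fu^+(x)-\fu^-(x)$ is a nonzero element of $V_x$. By (G), it is not orthogonal to $g(x,\xi_\varphi(x))$ for a.e.\ $\xi$, and for such $\xi$ we have $x\in J_{u_\xi}$. Suppose in addition that $(x,\xi)$ is regular and that the slice through $x$ has both one-sided limits. By the uniqueness of the blow-up of $\arctan u_\xi$ at $x$, these limits are the two traces of $u_\xi$. Hence $(x,\xi)\in A$.

By Lemma~\ref{l:trace} and Fubini's theorem, for a.e.\ $\xi$ the points of $J_\fu\setminus A_\xi$ at which the slice has both limits form an $\HH^d$-null set. This proves \eqref{e:identity}.
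\end{proof}

\section{The examples}\label{s:example}

We work in the plane until the proof of Theorem~\ref{t:example}. A non-vertical line $\ell$ is identified with the pair $(a,b)$ such that $\ell(t)=(t,a+bt)$, and $|\cdot|$ denotes Lebesgue measure in $(a,b)$. The \emph{flux} of an oriented segment $e$ with increment $(v_1,v_2)$ is the affine function
\[
f_e(b):=v_2-bv_1 .
\]
Every nonzero affine function is the flux of a segment, unique up to translation. The lines of slope $b$ which meet $e$ correspond to an interval of values of $a$ of length $|f_e(b)|$.

\subsection{Splittings}
A \emph{configuration} is a polygonal path from $(0,-3)$ to $(0,3)$, possibly self-intersecting, in which each edge $e$ carries a \emph{label} $I_e\subseteq[0,1]$. The label is either empty or a nondegenerate closed interval on which $f_e\geq0$. In the second case $e$ is called \emph{active}. The configuration is \emph{vertical} if each active edge has constant flux $h_e>0$. We then put
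\[
q:=\sum_{e\text{ active}}h_e|I_e|^2 .
\]

A \emph{splitting} is the following operation. For each active edge $e$, choose nonzero affine functions $f',f''$ with $f_e=f'+f''$, and labels $I',I''\subseteq I_e$ admissible for them. Replace $e$ by a staircase of $2N$ edges, its \emph{children}, which have alternately flux $f'/N$ and label $I'$, and flux $f''/N$ and label $I''$. The \emph{cost} of the splitting is
\[
\sum_{e\text{ active}}\Big(\int_{I_e\setminus I'}|f'|\,\di b+\int_{I_e\setminus I''}|f''|\,\di b\Big).
\]
An edge can be kept waiting at no cost, by taking $f'=f''=f_e/2$ and $I'=I''=I_e$.

The cost and $q$ are positively $1$-homogeneous in the fluxes. In the next two lemmas we may therefore compute as if $N=1$, splitting all copies of an edge in the same way. The conclusions hold for any choice of the numbers $N$.

\begin{lemma}[Narrowing]\label{l:narrow}
Given a vertical configuration and $\varepsilon>0$, there is a finite sequence of splittings of total cost at most $\varepsilon$ which leads to a vertical configuration whose value of $q$ is at most $3/4$ of the initial one.
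\end{lemma}

\begin{proof}
Fix an integer $J\geq13$. Consider an active edge with flux $h$ and label $[\alpha,\beta]$ of length $\delta$. First split
\[
h=\frac h\delta(\beta-b)+\frac h\delta(b-\alpha),
\]
keeping both labels. This costs nothing.

Put $\beta_j:=\beta-j\delta/J$ and $f_j(b):=\frac h\delta(\beta_j-b)$. For $j=0,\dots,J-1$ split the edge with flux $f_j$ and label $[\alpha,\beta_j]$ as
\[
f_j=f_{j+1}+\frac hJ .
\]
Give $f_{j+1}$ the label $[\alpha,\beta_{j+1}]$, or the empty label if $j=J-1$. Give the vertical part the label $[\alpha,\beta_j]$, and keep it waiting afterwards. Each step costs $\int_{\beta_{j+1}}^{\beta_j}|f_{j+1}|\,\di b=h\delta/(2J^2)$. Treat $\frac h\delta(b-\alpha)$ symmetrically.

The total cost is $h\delta/J$. At the end all active descendants are vertical, and they contribute to $q$ the amount
\[
2\sum_{j=1}^J\frac hJ\Big(\frac{j\delta}J\Big)^2=\frac{(J+1)(2J+1)}{3J^2}\,h\delta^2\leq\frac34h\delta^2 .
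\]
It remains to take $J$ large.
\end{proof}

\begin{lemma}[Sweeping]\label{l:sweep}
Given a vertical configuration and an integer $r\geq1$, there is a finite sequence of splittings of total cost at most $rq$ which leads to a vertical configuration and has the following property. For every $b'\in[-r,r]$ there is a family $\mathcal E(b')$ of edges of the intermediate configurations such that
\[
\sum_{e\in\mathcal E(b')}|f_e(b')|\leq\frac1r ,
\]
and such that every final active edge whose label contains a point $b$ with $|b-b'|\geq2/r$ belongs to $\mathcal E(b')$ or descends from one of its elements.
\end{lemma}

\begin{proof}
Consider an active edge with flux $h$ and label $I$, of centre $c$ and length $\delta$. If $\delta>1/r$, split it into halves with empty labels. This costs $h\delta\leq rh\delta^2$.

Otherwise let $\kappa_0,\dots,\kappa_{4J}$ run from $0$ to $r$, then to $-r$, and back to $0$, in steps of size $r/J$. The functions $f_j(b):=h(1-\kappa_j(b-c))$ are positive on $I$. Split successively
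\[
f_j=f_{j+1}+h(\kappa_{j+1}-\kappa_j)(b-c),
\]
with label $I$ on the first term and the empty label on the second. The total cost is $4J\cdot h(r/J)\delta^2/4=rh\delta^2$, and $f_{4J}=h$.

Let $|b'|\leq r$. If $I$ contains a point $b$ with $|b-b'|\geq2/r$, then $1/r\leq|b'-c|\leq r+1$. Hence some $\kappa_j$ is within $r/J$ of $1/(b'-c)$, and for this $j$ we have $|f_j(b')|\leq hr(r+1)/J$. Put the active descendants of the edge at step $j$ in $\mathcal E(b')$. The required bound holds once $J\geq r^2(r+1)\sum_eh_e$.
\end{proof}

\subsection{The limit set}

\begin{lemma}\label{l:limit}
There are a compact set $K\subset(-1,1)\times[0,1]$ of lines with $|K|>0$, a continuous $T\colon K\to[-\frac12,\frac12]$, and a Borel set of lines $\mathcal N$ disjoint from $K$, with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item There are no $\ell,\ell'\in K$ and $t$ with $T(\ell')<t<T(\ell)$ and $\ell(t)=\ell'(t)$.
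\item For $\ell\in K$, every non-vertical line $\ell'\neq\ell$ through $x(\ell):=\ell(T(\ell))$ belongs to $\mathcal N$.
\item For every $b'$, the set $\{a':(a',b')\in\mathcal N\}$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{\em Step 1: the configurations.} Let $\Gamma_0$ be the vertical path with vertices at heights $-3,-1,1,3$. Its middle edge has label $[0,1]$ and the other two are inactive. We perform infinitely many splittings, arranged in rounds $r=1,2,\dots$. In round $r$ we apply Lemma~\ref{l:narrow} repeatedly, at total cost at most $2^{-r-3}$, until $q\leq2^{-r-3}/r$. We then apply Lemma~\ref{l:sweep} with parameter $r$. Let $\Gamma_k$ be the configuration after $k$ splittings, $n_k$ its number of edges, and $c_k$ the cost of passing from $\Gamma_k$ to $\Gamma_{k+1}$. Then $\sum_kc_k\leq1/4$.

Let $G_0:=(-1,1)\times[0,1]$. Let $G_k$ be the set of lines of $G_{k-1}$ which meet exactly one edge $e_k(\ell)$ of $\Gamma_k$ and whose slope lies in the label of that edge. The lines of $G_0$ have this property for $\Gamma_0$. A line of $G_k$ contains no vertex of $\Gamma_k$, so it strictly separates the endpoints of $e_k(\ell)$ and meets the staircase which replaces it. Thus $e_{k+1}(\ell)$ is a child of $e_k(\ell)$ for $\ell\in G_{k+1}$.

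Put $\rho_0:=1/4$ and $\rho_k:=\min\{\rho_{k-1}/2,\,2^{-k}/n_k\}$. In passing from $\Gamma_k$ to $\Gamma_{k+1}$ we take $N$ so large that every child has length at most $\rho_k$ and lies within $\rho_k$ of its parent, and that
\begin{equation}\label{e:loss}
|G_k\setminus G_{k+1}|\leq c_k+2^{-k-2}.
\end{equation}
Let us check that \eqref{e:loss} can be achieved. A line $\ell=(a,b)\in G_k$ has positive distance from the edges other than $e_k(\ell)$. So the lines of $G_k$ which meet the staircase of another edge have measure tending to $0$ as $N\to\infty$. The lines of $G_k$ which meet a child of $e_k(\ell)$ whose label does not contain $b$ have measure at most $c_k$. The lines through a vertex form a null set. For any other line of $G_k$, the function $x_2-bx_1-a$ is strictly increasing at each of its zeros along the staircase of $e_k(\ell)$. It therefore has exactly one zero, and $\ell\in G_{k+1}$.

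\underline{\em Step 2: proof of {\rm(i)}.} By \eqref{e:loss}, the set $G:=\bigcap_kG_k$ has measure greater than $1$. All the paths $\Gamma_k$ lie in the strip $\{|x_1|\leq1/2\}$. For $\ell\in G$, the point where $\ell$ crosses $\Gamma_k$ converges to a point $x(\ell)=\ell(T(\ell))$, and
\begin{equation}\label{e:near}
\operatorname{dist}(x(\ell),e_k(\ell))\leq\sum_{i\geq k}\rho_i\leq2\rho_k .
\end{equation}
By Lusin's theorem, $T$ is continuous on a compact set $K_0\subseteq G$ of positive measure.

Suppose that (i) fails for some $\ell,\ell'\in G$. Follow $\ell$ over $[-1,t]$ and $\ell'$ over $[t,1]$. This gives the graph of a continuous function from $[-1,1]$ to $[-2,2]$, which misses $\Gamma_k$ for large $k$. But $\Gamma_k$ stays in the strip, starts below this graph, and ends above it. This is a contradiction.

\underline{\em Step 3: proof of {\rm(ii)} and {\rm(iii)}.} Let $\mathcal N$ be the $\sigma$-compact set of non-vertical lines which pass through $x(\ell)$ for some $\ell\in K_0$ and differ from that $\ell$. Fix $b'$. For $r\geq|b'|$, let $Z_r$ be the set of $a'$ such that $(a',b')$ passes through $x(\ell)$ for some $\ell=(a,b)\in K_0$ with $|b-b'|\geq2/r$. For such an $\ell$, one of the edges $e_k(\ell)$ belongs to the family $\mathcal E(b')$ of round $r$. If this round starts at step $k_r$, then \eqref{e:near} gives
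\[
\mathcal L^1(Z_r)\leq\frac1r+4(1+|b'|)\sum_{k\geq k_r}n_k\rho_k\longrightarrow0\qquad\text{as }r\to\infty.
\]
The sets $Z_r$ increase, and their union is $\{a':(a',b')\in\mathcal N\}$. This proves (iii), and hence $|\mathcal N|=0$. Any compact set $K\subseteq K_0\setminus\mathcal N$ of positive measure has all the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{t:example}}
Let first $n=2$ and put $\Sigma:=x(K)$, a compact subset of $\Om$. By Lemma~\ref{l:limit}(ii), a line $\ell\in K$ meets $\Sigma$ only at $x(\ell)$, and a non-vertical line outside $K\cup\mathcal N$ misses $\Sigma$. In particular $\Sigma$ is Lebesgue negligible, and each of its points lies on exactly one line of $K$.

\underline{\em Proof of {\rm(i)}.} The sets
\[
L^-:=\{\ell(t):\ell\in K,\ -1\leq t\leq T(\ell)\},\qquad L^+:=\{\ell(t):\ell\in K,\ T(\ell)\leq t\leq1\}
\]
are compact, and $L^-\cap L^+\subseteq\Sigma$ by Lemma~\ref{l:limit}(i). Their intersections with $\Om\setminus\Sigma$ are thus disjoint and relatively closed. Choose $u\in C^\infty(\Om\setminus\Sigma;[0,1])$ equal to $0$ on the first and to $1$ on the second, and put $u=0$ on $\Sigma$. On each line of $K$ the function $u$ is a Heaviside function, and on a.e.\ other line it is smooth.

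For $n>2$ we extend $u$ and $\Sigma$ cylindrically. A line with $\xi_1\neq0$ has the form $t\mapsto(t,a+bt,a''+b''t)$, and null sets of lines are the Lebesgue null sets in $(a,b,a'',b'')$. So the description of the slices remains valid. It gives $\tilde{\mathcal I}^{n-1}(\Sigma)<\infty$ and
\[
0<\II_{u,1}(\Om)=\int_{\Sp}\eta_\xi(\Om)\,\di\sigma(\xi)<\infty .
\]
Since $\mathrm{Osc}_u(\rho)\subseteq\Sigma$, condition (2) holds.

It remains to show that $\Sigma$ is purely unrectifiable. Let $M$ be a $C^1$ hypersurface with normal $\nu$. For $x\in\Sigma$ let $b(x)$ be the slope of the line of $K$ through $(x_1,x_2)$. By Fubini's theorem there is $\xi$ with $\xi_1\neq0$ such that $\nu(x)\cdot\xi\neq0$ and $b(x)\neq\xi_2/\xi_1$ for $\HH^d$-a.e.\ $x\in M\cap\Sigma$. By Lemma~\ref{l:limit}(ii) and (iii), $\pi_\xi$ maps these points to an $\HH^d$-null set. The area formula gives $\HH^d(M\cap\Sigma)=0$.

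Consequently, for every rectifiable $R$, almost every line misses $R\cap\Sigma$. As all the jumps of the slices lie in $\Sigma$, (a) fails. Finally, $J_u$ is a rectifiable subset of $\Sigma$, so $\HH^d(J_u)=0$.

\underline{\em Proof of {\rm(ii)}.} Fix a bounded metric on the manifold of all lines of the plane and put $\delta(\ell):=\operatorname{dist}(\ell,K)$. Extend $T$ continuously to all lines. Let $\theta$ be a continuous function with values in $[0,1]$, equal to $1$ on $K$ and vanishing near the vertical lines. With $H(s):=(s\vee0)\wedge1$, set for $z\in\ell$
\[
f(z,\ell):=1+\theta(\ell)\,H\Big(\frac{z_1-T(\ell)}{\delta(\ell)}\Big).
\]
For $\ell\in K$ this is understood as $1+\mathbf 1_{\{z_1>T(\ell)\}}$. The function $f$ takes values in $[1,2]$, is monotone along each line, and is continuous at $(z,\ell)$ whenever $z\notin\Sigma$.

Choose piecewise affine functions $\chi_j\colon\R^2\to[0,1]$, $j\geq1$, with finitely many pieces and equal to $1$ near $\Sigma$. We require that their supports shrink to $\Sigma$ and that $\chi_j=1$ on the support of $\chi_{j+1}$. There is $N_j$ such that $\chi_j$ has at most $N_j$ intervals of monotonicity on any line. By dominated convergence we find $1\leq S_0<S_1<\dots\to\infty$ such that
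\begin{equation}\label{e:Sj}
N_j\int\Big(\frac\pi2-\arctan\big(\delta(\ell)S_{j-1}\big)\Big)\,\di y\,\di\sigma\leq2^{-j},
\end{equation}
where the integral is over the lines $\ell\notin K$ meeting $\Om$. On $\Om\setminus\Sigma$ put
\[
u:=S_0+\sum_j(S_j-S_{j-1})\chi_j .
\]
This function is continuous and tends to $+\infty$ at $\Sigma$, so $J_u=\emptyset$. Extend $1/u$ by zero on $\Sigma$ and define
\[
g(z,v):=|v|\Big(\frac{f(z,\ell)}{u(z)}+\delta(\ell)\Big),\qquad\ell=z+\R v,\qquad g(z,0):=0 .
\]
The function $g$ is continuous. For each $z$, the function $g(z,\cdot)$ is positive outside a subspace of dimension at most one. Thus (G) holds.

On a.e.\ line the slice is $f+\delta(\ell)u$. It has exactly one jump, of size $1$, if $\ell\in K$, and is continuous otherwise. As in (i), $0<\II_{u,1}(\Om)<\infty$, (2) holds, and (a) fails. Since $f\geq0$, the variation of $\arctan(f+\delta(\ell)u)$ along $\ell$ exceeds that of $\arctan(\delta(\ell)u)$ by at most $1$. For $\ell\in K$ the latter vanishes. For a.e.\ $\ell\notin K$ it is at most
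\[
\sum_jN_j\Big(\frac\pi2-\arctan\big(\delta(\ell)S_{j-1}\big)\Big),
\]
because $u=S_{j-1}+(S_j-S_{j-1})\chi_j$ wherever $0<\chi_j<1$. By \eqref{e:Sj} the variation is integrable over the lines. Hence (3) holds with $\tau=\frac2\pi\arctan$, by \cite[Theorem~3.103]{afp}.\qed

\begin{remark}
If the summand $\delta(\ell)$ is omitted from $g$, then (G) is lost but a.e.\ slice is monotone with variation at most $1$. So (V) alone does not imply (a), and some restriction on $u$ or on $g$ is necessary in Theorem~\ref{t:variation}.
\end{remark}

\section{Finite variation and generalised bounded deformation}\label{s:gbd}

Throughout this section we assume (V). Condition (a) is local. After replacing $\Om$ with a ball compactly contained in it, we may therefore assume that $\vartheta^\xi(\Om)<\infty$ for a.e.\ $\xi$ and that a.e.\ slice is bounded. In the first case of Theorem~\ref{t:variation} we may also assume that $u$ is bounded. The map $(y,\xi)\mapsto\vartheta^\xi_y(B^\xi_y)$ is measurable, by the dual definition of the variation and Lemma~\ref{l:meas}. We define the finite measure
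\[
\lambda:=\int_{\Sp}\frac{\vartheta^\zeta}{1+\vartheta^\zeta(\Om)}\,\di\sigma(\zeta),
\]
and we shall prove that it satisfies (c).

\subsection{A compactness lemma}
The following proof reconstructs $u$ from its radial slices through finitely many points, a device also used in \cite[Section~6.3]{AT}.

\begin{lemma}\label{l:compact}
Let $x_k\to x\in\Om$ and $s_k\searrow0$ satisfy $s_k^{-d}\lambda(\B_{Ls_k}(x_k))\to0$ for every $L>0$. Fix $\xi\in\Sp$ and put $v_k(h):=u(x_k+s_kh)$ and $w_k(h):=u_\xi(x_k+s_kh)$. Assume one of the following:
\begin{enumerate}[label=\rm(\Alph*)]
\item $u$ is bounded;
\item $g(x,v)=v$, and there is $C_0$ such that $\mathcal L^n(\B_L(0)\cap\{s_k|v_k|>C_0\})\to0$ for every $L$.
\end{enumerate}
If $(w_k)$ is bounded in measure on an open set $O$, then a subsequence converges locally in measure on $O$ to a continuous function.
\end{lemma}

\begin{proof}
\underline{\em Step 1: radial slices.} Let $H_k(z,\zeta,t)$ solve $\partial_tH_k=\zeta_\varphi(x_k+s_kH_k)$ with $H_k(z,\zeta,0)=z$, and put
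\[
\Delta_k(z,\zeta,t):=u_\zeta\big(x_k+s_kH_k(z,\zeta,t)\big)-u_\zeta(x_k+s_kz).
\]
On a.e.\ curve we have $|\hat u^\zeta_y(t_1)-\hat u^\zeta_y(t_2)|\wedge1\leq\vartheta^\zeta_y([t_1,t_2])$ for a.e.\ $t_1<t_2$ in the same component of $\Om^\zeta_y$. Integrating along the fibres of $P_\zeta$, we obtain for large $k$
\[
\int_0^L\int_{\B_L(0)}|\Delta_k|\wedge1\,\di z\,\di t\leq C_L\,s_k^{-d}\,\vartheta^\zeta\big(\B_{CLs_k}(x_k)\big),
\]
with constants independent of $\zeta$. Divide by $1+\vartheta^\zeta(\Om)$ and integrate in $\zeta$. It follows that $\Delta_k\to0$ locally in measure on $\R^n\times\Sp\times(0,\infty)$. Passing to a subsequence, a.e.\ $z$ is \emph{good} in the following sense: $\Delta_k(z,\cdot,\cdot)\to0$ a.e., and the sequence $v_k(z)$ in case (A), or $s_kv_k(z)$ in case (B), is bounded.

Fix a good $z$. The maps $H_k(z,\cdot,\cdot)$ converge in $C^\infty_{loc}$ to $(\zeta,t)\mapsto z+t\zeta_\varphi(x)$. By (P.3), this is a diffeomorphism of $\Sp\times(0,\infty)$ onto $\R^n\setminus\{z\}$. Denote its inverse by $(\zeta^z,t^z)$. On a closed ball $Q\not\ni z$, for large $k$, we can solve $h=H_k(z,\zeta_k(h),t_k(h))$ with $(\zeta_k,t_k)\to(\zeta^z,t^z)$ in $C^1(Q)$. Hence
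\begin{equation}\label{e:two}
u_{\zeta_k(h)}(x_k+s_kh)-u_{\zeta_k(h)}(x_k+s_kz)=o(1).
\end{equation}
Here and below, $o(1)$ denotes a function of $h$ tending to zero in measure on $Q$. By a diagonal argument, it suffices to prove the lemma on a small ball $Q$ around an arbitrary $h_0\in O$.

\underline{\em Step 2: case {\rm(A)}.} Put $g_\zeta:=g(x,\zeta_\varphi(x))$ and $V:=\operatorname{span}\{g_\zeta:\zeta\in\Sp\}$. Since $u$ is bounded and $g$ is continuous, \eqref{e:two} gives
\[
v_k(h)\cdot g_{\zeta^z(h)}=v_k(z)\cdot g_{\zeta^z(h)}+o(1).
\]
The map $z\mapsto\zeta^z(h_0)$ is continuous and onto $\Sp$, and good points are dense. So there are good points $z_i\neq h_0$ such that the vectors $g_{\zeta^{z_i}(h)}$ form a basis of $V$ for $h=h_0$, and hence for $h\in Q$ if $Q$ is small. Write $g_\xi=\sum_ic_i(h)g_{\zeta^{z_i}(h)}$ with continuous coefficients $c_i$. Then
\[
w_k(h)=v_k(h)\cdot g_\xi+o(1)=\sum_ic_i(h)\,v_k(z_i)\cdot g_{\zeta^{z_i}(h)}+o(1).
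\]
We conclude by taking a subsequence along which the $v_k(z_i)$ converge.

\underline{\em Step 3: case {\rm(B)}.} Let $O(\varepsilon)$ denote a function whose norm in $C^1(Q)$ is at most $C\varepsilon$. From
\[
h-z=\int_0^{t_k(h)}(\zeta_k(h))_\varphi\big(x_k+s_kH_k(z,\zeta_k(h),t)\big)\,\di t
\]
we see that both $t_k(\zeta_k)_\varphi(x_k+s_kh)$ and $t_k(\zeta_k)_\varphi(x_k+s_kz)$ equal $h-z+O(s_k)$. Multiplying \eqref{e:two} by $t_k$ and using $|v_k(z)|\leq C/s_k$, we get
\[
v_k(h)\cdot\big(h-z+O(s_k)\big)=v_k(z)\cdot(h-z)+O(1)+o(1).
\]
Choose good points $z_1,\dots,z_n$ such that the matrix $X(h)$ with rows $h-z_i$ is invertible on a small ball $Q$ around $h_0$. Let $l_k(h)$ be the vector with entries $v_k(z_i)\cdot(h-z_i)$, so that $l_k=O(1/s_k)$. Solving the linear system gives
\[
v_k=X^{-1}l_k+O(1)+o(1).
\]
Since $\xi_\varphi(x_k+s_kh)=\xi_\varphi(x_k)+O(s_k)$, it follows that
\[
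w_k=\frac{p_k}{\det X}+O(1)+o(1),
\]
where $p_k$ is a polynomial of degree at most $n$. The sequence $(w_k)$ is bounded in measure on $Q$, hence so is $(p_k)$. As the degrees are bounded, $(p_k)$ is bounded in $C^1(Q)$. The Arzel\`a--Ascoli theorem concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:variation}}

\underline{\em Step 1: a bound in thin tubes.} Suppose that $g(x,v)=v$. For a.e.\ curve $(y_0,\xi)$ there is $M$ such that $(y_0,\xi)$ is a density point of
\[
\{(y,\zeta):\|\hat u^\zeta_y\|_{L^\infty}\leq M\}
\]
in the $2d$-dimensional manifold $\{(y,\zeta):\zeta\in\Sp,\ y\in\zeta^\bot\}$. Fix such a curve, and let $x_s\in P_\xi^{-1}(y_0)$ converge to a point $x\in\Om$ as $s\searrow0$. We claim that there is $C_0$ such that
\begin{equation}\label{e:growth}
s^{-n}\mathcal L^n\big(\B_{Ls}(x_s)\cap\{|u|>C_0/s\}\big)\to0\qquad\text{for every }L .
\end{equation}
For $(z,\zeta)\in\B_{Ls}(x_s)\times\mathbb B_s(\xi)$, the curve $(P_\zeta(z),\zeta)$ lies within $C_Ls$ of $(y_0,\xi)$, and it spends a time at most $C_Ls$ in $\B_{Ls}(x_s)$. Therefore the proportion of these pairs with $|u(z)\cdot\zeta_\varphi(z)|>M$ tends to zero. So for all but a vanishing proportion of the points $z$, we have $|u(z)\cdot\zeta_\varphi(z)|\leq M$ for at least half of the $\zeta\in\mathbb B_s(\xi)$.

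By (P.3), the corresponding unit vectors $\zeta_\varphi(z)/|\zeta_\varphi(z)|$ fill a set of measure at least $cs^d$ inside a cap of radius $Cs$. They also lie in a band of width $CM/|u(z)|$ around the equator $u(z)^\bot\cap\Sp$. Hence $cs^d\leq Cs^{d-1}M/|u(z)|$, with constants independent of $L$. This proves \eqref{e:growth}.

\underline{\em Step 2: jumps are atoms of the slices of $\lambda$.} We claim that, for a.e.\ curve,
\begin{equation}\label{e:atoms}
\lambda^\xi_y(\{t\})>0\qquad\text{for every }t\in J_{\hat u^\xi_y}.
\end{equation}
Fix $\xi$ such that a.e.\ slice is in $BV_{loc}$ and, if $g(x,v)=v$, such that Step~1 applies to a.e.\ $y_0$. The set $\varphi_\xi^{-1}(A^j_\xi)$ is the graph of a Borel function $T$. Let $a^-(y)\neq a^+(y)$ be the one-sided limits of $\hat u^\xi_y$ at $T(y)$. For $BV$ functions these are essential limits. By the theorems of Lusin and Egorov, it suffices to consider a compact set $D$ on which $T$ and $a^\pm$ are continuous and
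\begin{equation}\label{e:unif}
\operatorname*{ess\,sup}_{0<t<r}|\hat u^\xi_y(T(y)\pm t)-a^\pm(y)|\to0\qquad\text{uniformly as }r\searrow0 .
\end{equation}
Let $y_0$ be a density point of $D$ at which \eqref{e:diff} holds, and to which Step~1 applies if $g(x,v)=v$. Suppose, by contradiction, that $\lambda^\xi_{y_0}(\{T(y_0)\})=0$.

Let $m_s$ be a median of $T$ on $D\cap\B_s(y_0)$ and put $x_s:=\varphi_\xi(y_0+m_s\xi)$. Then $m_s\to T(y_0)$. Applying \eqref{e:diff} to small intervals around $T(y_0)$, we get
\[
s^{-d}\lambda(\B_{Ls}(x_s))\to0\qquad\text{for every }L .
\]
On the cylinder $Z:=\{y+t\xi:y\in\xi^\bot,\ |y|<1,\ |t|<1\}$ consider the functions
\[
\tilde w_s(y+t\xi):=\hat u^\xi_{y_0+sy}(m_s+st).
\]
By \eqref{e:unif} and the density of $D$ at $y_0$, the distance of $\tilde w_s$ from the set $\{a^-(y_0),a^+(y_0)\}$ tends to zero in measure. Over the points of $D$ with $T\leq m_s$, the function $\tilde w_s$ is close to $a^+(y_0)$ for $t>0$. Over those with $T\geq m_s$, it is close to $a^-(y_0)$ for $t<0$. By the choice of $m_s$, each of the two values is thus approached on asymptotically at least a quarter of $Z$.

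The functions $\tilde w_s$ and $u_\xi(x_s+s\,\cdot)$ differ by changes of variables which converge in $C^1$ to an invertible linear map. So Lemma~\ref{l:compact} applies, thanks to \eqref{e:growth} in case (B). It shows that along some sequence $\tilde w_s$ converges in measure to a continuous function on $Z$. This function takes exactly two values, which is impossible because $Z$ is connected. This proves \eqref{e:atoms}.

\underline{\em Step 3: conclusion.} If $\lambda(B)=0$, then $\lambda^\xi_y(B^\xi_y)=0$ for a.e.\ $y$, by \eqref{e:disint}. By \eqref{e:atoms} this gives $\eta_\xi(B)=0$, for all $\xi$ outside a null set independent of $B$. Hence (c) holds, and Theorem~\ref{t:main} gives (a). By (P.3), the map $g(x,v)=v$ satisfies (G), with $\fu=u$. Since $BV_{loc}$ functions of one variable have one-sided limits, the last assertion follows from Corollary~\ref{c:main}.\qed

\subsection{The space $GBD_F$}
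Let $g(x,v)=v$. According to \cite[Section~6.2]{AT}, $u\in GBD_F(\Om)$ if there is a finite measure $\lambda_u$ with the following property. For every open $U\subseteq\Om$ and every curvilinear projection $P_\xi$ on $U$, a.e.\ slice is in $BV_{loc}$ and
\[
\vartheta^\xi\leq\|\dot\varphi_\xi\|_{L^\infty}^2\operatorname{Lip}(P_\xi;U)^{n-1}\lambda_u\qquad\text{on }U .
\]
This implies (V), so we obtain the following result.

\begin{corollary}
Let $F$ be smooth and $2$-homogeneous in the second variable, and let $u\in GBD_F(\Om)$. For every family of curvilinear projections on an open subset of $\Om$ we have $J_{\hat u^\xi_y}=(J_u)^\xi_y$ for a.e.\ curve. This applies in particular to slices along the geodesics of any smooth Riemannian metric.
\end{corollary}

\begin{remark}
In \cite{AT,AT23} this identity is derived from the Rigid Interpolation condition, which is a real restriction. As stated in \cite[Section~6.1]{AT}, it bounds the curvilinear symmetric gradient of an interpolating field by a seminorm of its $n(n+1)$ nodal values. That seminorm is a sum of $n(n+1)/2$ moduli of linear forms, so its kernel produces $n(n+1)/2$ independent local solutions of the Killing equation. For a Riemannian metric this forces constant curvature. We have therefore not relied on the verification of the condition for general metrics in \cite[Section~6.4]{AT}.
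\end{remark}

\appendix
\section{Proof of Theorem~\ref{t:crit}}\label{app}

Step~2 below uses the covering argument of Mickle and Rad\'o \cite{mr}, and Step~3 uses the classical two-cone argument of \cite[Lemma~15.14]{mat95}. For $k\geq0$ put
\begin{gather*}
W_\xi(x,s):=\{z\in\Om:|P_\xi(z)-P_\xi(x)|<s\},\\
C_k(x):=\{z\in\Om:2^{-k-1}<|z-x|\leq2^{-k}\},\\
m_k(x,\xi,\alpha):=(\alpha2^{-k})^{-d}\mu\big(W_\xi(x,\alpha2^{-k})\cap C_k(x)\big).
\end{gather*}
Let $G$ be the set of pairs $(x,\xi)$ such that
\[
\sup_{k,\alpha}m_k(x,\xi,\alpha)<\infty\qquad\text{and}\qquad\lim_{k\to\infty}\limsup_{\alpha\searrow0}m_k(x,\xi,\alpha)=0 .
\]
Let $G'\subseteq G$ be the subset on which $m_k(x,\xi,\alpha)\to0$ as $k\to\infty$ and $\alpha\searrow0$ jointly. Both sets are Borel, because $m_k$ is Borel in $(x,\xi)$ and left continuous in $\alpha$.

\underline{\em Step 1: for every $\xi$, $\HH^d(P_\xi(\Om\setminus G_\xi))=0$.} Let $y=P_\xi(x)$ satisfy \eqref{e:diff} for the measure $\mu$. The choice $I=\R$ and the finiteness of $\mu$ give the first condition defining $G$. By (P.1), for small $\alpha$ the points $z\in W_\xi(x,\alpha2^{-k})\cap C_k(x)$ satisfy $c2^{-k}\leq|t^\xi_z-t^\xi_x|\leq C2^{-k}$. Hence
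\[
\limsup_{\alpha\searrow0}m_k(x,\xi,\alpha)\leq\omega_d\,\mu^\xi_y\big(\{t:0<|t-t^\xi_x|<2C2^{-k}\}\big),
\]
which tends to $0$ as $k\to\infty$.

\underline{\em Step 2: for every $x$, $\sigma(G_x\setminus G'_x)=0$.} The interiors of the sets $S_i$ cover $\Sp$ up to finitely many points. So we may restrict $\xi$ to a compact subset $\Lambda$ of the interior of some $S_i$. Note that $|\pi_{e_i}w|\leq|w|\leq\sqrt n\,|\pi_{e_i}w|$ for $w\in\xi^\bot$ and $\xi\in S_i$. By (P.2) and the quantitative inverse function theorem, there are $C,\alpha_0>0$ such that the following holds for $\xi\in\Lambda$, $\alpha\leq\alpha_0$, and $z\neq x$.
\begin{itemize}
\item If $P_\zeta(z)=P_\zeta(x)$ for some $\zeta\in\mathbb B_\alpha(\xi)$, then $|P_\xi(z)-P_\xi(x)|<C\alpha|z-x|$.
\item If $|P_\xi(z)-P_\xi(x)|<2\alpha|z-x|$, then $P_\zeta(z)=P_\zeta(x)$ for some $\zeta\in\mathbb B_{C\alpha}(\xi)$.
\end{itemize}
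Regarding $\mu$ as an outer measure, define outer measures on $\Sp$ by
\[
\Psi_k(E):=2^{kd}\mu\big(\{z\in C_k(x):P_\zeta(z)=P_\zeta(x)\text{ for some }\zeta\in E\}\big).
\]
The two properties above give
\begin{equation}\label{e:compare}
\Psi_k(\mathbb B_\alpha(\xi))\leq(C\alpha)^dm_k(x,\xi,C\alpha),\qquad\alpha^dm_k(x,\xi,\alpha)\leq\Psi_k(\mathbb B_{C\alpha}(\xi)).
\end{equation}
By Egorov's theorem and \eqref{e:compare}, almost all of $G_x\cap\Lambda$ is covered by countably many compact sets $E$ with the following property. There are $M>0$ and $\varepsilon_k\to0$ such that, for all $\zeta\in E$ and all $k$,
\[
\sup_{\alpha\leq\alpha_0}\alpha^{-d}\Psi_k(\mathbb B_\alpha(\zeta))\leq M,\qquad\limsup_{\alpha\searrow0}\alpha^{-d}\Psi_k(\mathbb B_\alpha(\zeta))<\varepsilon_k .
\]
Let $\xi\in E$ be a density point and let $\alpha\leq\alpha_0/6$. Each $\zeta\in E\cap\mathbb B_\alpha(\xi)$ has a radius $r<\alpha$ with $\Psi_k(\mathbb B_{5r}(\zeta))\leq\varepsilon_k(5r)^d$. The $5r$-covering lemma gives
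\[
\Psi_k(E\cap\mathbb B_\alpha(\xi))\leq C\varepsilon_k\alpha^d .
\]
For $\zeta\in\mathbb B_\alpha(\xi)\setminus E$ take $r:=\operatorname{dist}(\zeta,E)<\alpha$. Then $\mathbb B_r(\zeta)\subseteq\mathbb B_{2\alpha}(\xi)\setminus E$, while $\mathbb B_{5r}(\zeta)$ lies in a ball of radius $6r$ centred on $E$. The same lemma gives
\[
\Psi_k(\mathbb B_\alpha(\xi)\setminus E)\leq CM\,\sigma(\mathbb B_{2\alpha}(\xi)\setminus E).
\]
So $\alpha^{-d}\Psi_k(\mathbb B_\alpha(\xi))\to0$ as $k\to\infty$ and $\alpha\searrow0$ jointly. By \eqref{e:compare}, $\xi\in G'_x$.

\underline{\em Step 3: conclusion.} By Step~2 and Fubini's theorem, $\mu(G_\xi\setminus G'_\xi)=0$ for a.e.\ $\xi$. Fix such a $\xi$. Suppose that $P_\xi$ is injective on $B$ and that $(P_\xi)_\sharp(\mu\restr B)$ is not singular. By Step~1, after shrinking $B$ we may assume that $B\subseteq G'_\xi$, that $\mu(B)>0$, and that $(P_\xi)_\sharp(\mu\restr B)$ is absolutely continuous with density at least $c>0$ on $P_\xi(B)$. By injectivity, $\mu(B')\geq c\,\HH^d(P_\xi(B'))$ for every Borel set $B'\subseteq B$.

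Fix $0<\varepsilon<c\,\omega_d/(12\cdot3^d)$. There are $\delta\in(0,1)$ and a compact set $K\subseteq B$ with $\mu(K)>0$ such that
\begin{equation}\label{e:small}
m_k(x,\xi,\alpha)\leq\varepsilon\qquad\text{for }x\in K,\quad2^{-k}\leq\delta,\quad\alpha\leq\delta .
\end{equation}
Let $y=P_\xi(x)$, $x\in K$, be a density point of $D:=P_\xi(K)$. Put
\[
K_s:=\{z\in K:|P_\xi(z)-y|\leq s\},\qquad r=r(s):=\max_{z\in K_s}|z-x| ,
\]
and let $x^*\in K_s$ attain the maximum. By compactness and injectivity, $r(s)\to0$ as $s\searrow0$.

Suppose that $s$ is small and that $r\geq6s/\delta$. Every $z\in K_s$ has distance between $r/2$ and $2r$ from at least one point $x'\in\{x,x^*\}$. It therefore belongs to $W_\xi(x',3s)\cap C_k(x')$ for one of the three integers $k$ with $r/2\leq2^{-k}<4r$. For these $k$ we have $2^{-k}\leq\delta$ and $3s2^k\leq\delta$. So \eqref{e:small} gives
\[
\tfrac12c\,\omega_ds^d\leq c\,\HH^d(D\cap\B_s(y))\leq\mu(K_s)\leq6\varepsilon(3s)^d ,
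\]
which contradicts the choice of $\varepsilon$. Hence $r(s)<6s/\delta$ for all small $s$.

Almost all of $D$ is thus a countable union of sets on which the inverse of $P_\xi|_K$ is Lipschitz. Since $(P_\xi)_\sharp(\mu\restr K)\ll\HH^d$, the measure $\mu\restr K$ is concentrated on a rectifiable set. Therefore $\mu(K)=0$, a contradiction.\qed

\end{document}
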